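# The exact minimax regret of selling to an impatient buyer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller sells one item per round, for $T$ rounds, to a strategic buyer who discounts the future. We determine the seller's minimax regret exactly, for every horizon and every discount sequence, over all mechanisms. It equals $T/m$, where $m$ is the expected number of steps an explicit random walk needs to exceed 1. Its order is the *duration* of the discount sequence, which can be far larger than the effective horizon $T_\gamma$ used in earlier work. The same number is the minimax regret with any number of competing bidders. It is also the minimax regret when values are i.i.d. from an arbitrary distribution known only to the buyer, where earlier bounds grew at least as $\sqrt T$. For deterministic posted prices we characterize the minimax regret up to a universal constant. It is $\Theta(T_\gamma+\log\log T)$ under geometric discounting, and we give the tight rate for every polynomial discount.

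## 1. Model, previous work and results

### 1.1 Model

The buyer has a private value $v\in[0,1]$ and discount factors $1=\gamma_1\ge\dots\ge\gamma_T>0$. Put
$$T_\gamma=\sum_t\gamma_t,\qquad \pi_t=\gamma_t/T_\gamma .$$
In round $t$ he receives an allocation $a_t\in[0,1]$ and pays $p_t$. He maximizes $\mathbb E\sum_t\pi_t(va_t-p_t)$. The seller's regret is
$$\mathrm{Reg}(v)=Tv-\mathbb E\sum_tp_t .$$

A *mechanism* is any procedure to which the seller commits. It may use messages, randomization and subsidies. We require only that best responses exist, that expected payments are finite, and that before any round the buyer may leave for good, receiving and paying nothing afterwards. This covers the posted-price algorithms of [1] and the menu and direct mechanisms of [2].

Let $R^*$ be the infimum of $\sup_v\mathrm{Reg}(v)$ over all mechanisms. Let $R^{\rm pp}$ be the infimum over deterministic posted-price algorithms with prices in $[0,1]$. Discounting is *geometric* if $\gamma_t=\gamma^{t-1}$.

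### 1.2 Best previous results

**General discounting.** Amin, Rostamizadeh and Syed [1] introduced the problem. They proved the lower bound $T_\gamma/12$ for posted prices and left polynomial discounting open. Zuo [2] extended the $\Omega(T_\gamma)$ bound to menus and matched it, up to a constant, for geometric discounting. That paper leaves general discount sequences, several buyers and multidimensional types untreated.

**Posted prices, geometric discounting.** Improving on [1, 3], Drutsa [4] obtained $O(T_\gamma\log T_\gamma\log\log T)$. Haghtalab, Lykouris, Nietert and Wei [5] obtained $O(T_\gamma\log T_\gamma+\log T)$. The myopic rate is $\Theta(\log\log T)$, due to Kleinberg and Leighton [6].

**Random values.** For i.i.d. values and geometric discounting, [5] obtains $\tilde O(\sqrt T+T_\gamma)$ with posted prices under regularity assumptions, and loses a factor $\log T$ when $\gamma$ is unknown. For myopic customers, Dai, Lin and Slivkins [7] show that the minimax regret with unrestricted menus is $\Theta(\sqrt T)$.

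**Several bidders.** Drutsa [8] obtains $O(\log\log T)$ for one item per round, with constants depending on the discount and the number of bidders.

**Exact solutions.** The one-round minimax regret is $1/e$ (Bergemann and Schlag [9]). Vanunts and Drutsa [10] reduce the Bayesian posted-price problem with an impatient buyer to an optimization problem, which they solve numerically.

### 1.3 New results

Let $q_t=\sum_{s\ge t}\pi_s$, so $q_1=1$ and $q_{T+1}=0$. Let $Y_t$ be uniform on $[q_{t+1},q_t]$, and let $Z=Y_J$ for a uniformly random round $J$. Thus $Z$ is the fraction of the buyer's discounted horizon that remains at a uniformly random moment. For independent copies $Z_i$ of $Z$, define
$$m=\mathbb E\,\min\{j:Z_1+\dots+Z_j>1\},\qquad D=\sum_t\left(t-\tfrac12\right)\pi_t .$$
We call $D$ the *duration*, as in bond pricing.

**Theorem 1 (exact minimax regret).** For every $T$ and every discount sequence,
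$$R^*=\frac Tm,\qquad \frac D2\le R^*\le D .$$
The value is the same whether the buyer breaks ties for or against the seller. When he breaks them for the seller, an explicit deterministic menu mechanism attains it.

**Corollary.**

1. Without discounting, $R^*=T/e$.
2. Under geometric discounting, $T_\gamma/4\le R^*\le T_\gamma$. If $\gamma\to1$ and $T(1-\gamma)\to\infty$, then, with $\gamma_{\rm E}$ denoting Euler's constant,
$$\frac{R^*}{T_\gamma}\to\left(\int_0^\infty\frac{e^{-\gamma_{\rm E}u}}{\Gamma(1+u)}\,du\right)^{-1}\approx0.80 .$$
3. For $\gamma_t=t^{-\alpha}$ with fixed $\alpha>0$, the order of $R^*$ is given below. The last row is Theorem 5(c).

| | $\alpha<1$ | $\alpha=1$ | $1<\alpha<2$ | $\alpha=2$ | $\alpha>2$ |
|---|---|---|---|---|---|
| Previous lower bound $T_\gamma$ | $T^{1-\alpha}$ | $\log T$ | $1$ | $1$ | $1$ |
| $R^*$ | $T$ | $T/\log T$ | $T^{2-\alpha}$ | $\log T$ | $1$ |
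| $R^{\rm pp}$ | $T$ | $T/\log T$ | $T^{2-\alpha}$ | $\log T$ | $\log\log T$ |

So sublinear regret is possible exactly when $D=o(T)$. The necessary condition $T_\gamma=o(T)$ of [1] is not sufficient. Even bounded $T_\gamma$ can come with regret of order $T^{0.99}$.

In the *random-value model* of [1], the values $v_t$ are i.i.d. from a distribution $F$ on $[0,1]$. The buyer knows $F$ and learns $v_t$ in round $t$. Put $\mathrm{rev}(b)=b\Pr(v_t\ge b)$ and $\mathrm{rev}^*=\max_b\mathrm{rev}(b)$. Regret is measured against $T\,\mathrm{rev}^*$. Our mechanisms add one step to the posted-price protocol of [1, 5]: before seeing $v_1$, the buyer picks a price plan from a menu.

**Theorem 2 (random values).** The minimax regret over all mechanisms and all distributions $F$ is exactly $T/m$, under either tie-breaking rule.

These exact results use knowledge of the discount sequence. The next theorem removes that assumption.

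**Theorem 3 (unknown discounting).** Suppose $\gamma_{t+1}\le\rho\gamma_t$ for all $t$, where $\rho<1$, and put $\tau=1/(1-\rho)$.

- (a) A mechanism that knows only $\rho$ and $T$ has regret at most $7\lceil3\tau\rceil$, for every $F$ and every best response.
- (b) A mechanism that does not know $\rho$ has regret $O(\tau\log2\tau)$, for every $F$ and every best response.
- (c) With nonnegative payments the logarithm is necessary, even for fixed values. Suppose such a mechanism has regret at most $R_0$ for geometric discount $1/2$. Then it has regret $\Omega(\tau\log\tau)$ for geometric discount $1-1/\tau$, whenever $\tau\ge\tau_0(R_0)$ and $T\ge\tau^2$.

Next let $n$ buyers have fixed valuations and a common discount sequence. The benchmark is $T$ times the optimal welfare. We consider mechanisms with a weakly dominant strategy for every type, and evaluate them at those strategies.

**Theorem 4 (many buyers and multidimensional types).**

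- (a) With one item per round, the minimax regret is exactly $T/m$ for every $n$.
- (b) Suppose each round's allocation $(\omega_1,\dots,\omega_n)$ lies in a finite set that is closed under replacing any $\omega_i$ by $\emptyset$, and at most $k$ buyers can be served at once. Let the values $v_i(\omega_i)\in[0,1]$ be arbitrary, with $v_i(\emptyset)=0$. Then regret $2kD$ is achievable. For $k$ identical items and $n\ge k$ unit-demand buyers, regret $\frac38kD$ is unavoidable.

Finally we return to one buyer, a fixed value and plain posted prices. For a random variable $X\in[0,1]$ independent of $Z$, define its *potential*
$$\Phi_X(x)=T\Pr(X\le x<X+Z).$$
Let $\mathcal X_k$ be the set of numbers $1-\sum_{t\in I}\pi_t$ with $I\subseteq\{1,\dots,T-1\}$ and $|I|\le k$. Put
$$\Psi=\min_{k\ge0}\Big(k+\inf_{X\text{ with values in }\mathcal X_k}\ \sup_{x\in[0,1]}\Phi_X(x)\Big).$$

**Theorem 5 (posted prices).** Let $T\ge16$. Under either tie-breaking rule:

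- (a) For every discount sequence, $\Psi/6\le R^{\rm pp}\le\Psi+1$ and $R^{\rm pp}=\Omega(D+\log\log T)$.
- (b) For geometric discounting, $R^{\rm pp}=\Theta(T_\gamma+\log\log T)$, with absolute constants. Under the hypothesis of Theorem 3, regret $O(\tau+\log\log T)$ needs knowledge of $\rho$ and $T$ only.
- (c) For $\gamma_t=t^{-\alpha}$, $R^{\rm pp}=\Theta_\alpha(D+\log\log T)$.
- (d) For the sequence $(1,T^{-2},\dots,T^{-2})$, $R^*\le3/2$ but $R^{\rm pp}\ge T/6$.

## 2. Tariffs and a revenue inequality

Put $N(q)=T\Pr(Z>q)$ for $q\in[0,1]$. Then $N(q_t)=t-1$, and $N$ has slope $-1/\pi_t$ on $[q_{t+1},q_t]$. Hence $N$ is decreasing and convex, and
$$\int_0^1N=T\,\mathbb EZ=D.\tag{1}$$

### 2.1 Tariffs

Let $X\in[0,1]$ have distribution function $c$, and let $C(x)=\int_0^xc$. Write $x_t=\sum_{s\le t}\pi_sa_s$ for the buyer's discounted consumption so far. In round $t$, the *tariff* $c$ offers every $a\in[0,1]$ for the payment
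$$\frac{C(x_{t-1}+\pi_ta)-C(x_{t-1})}{\pi_t}.$$

The buyer's utility telescopes to $vx_T-C(x_T)$. He therefore cares about his total $x_T$ but not about its timing.

The *late schedule* with total $x$ is $x_t=(x-q_{t+1})_+$. The buyer waits, buys one possibly fractional unit, and then buys in every remaining round. Since $c=0$ on negative numbers, he pays $\mathbb E\,c(x-Y_t)$ in round $t$. So the late schedule satisfies
$$\sum_tp_t=T\Pr(X+Z\le x)=Tc(x)-\Phi_X(x),\qquad \sum_ta_t=T-N(x).\tag{2}$$

### 2.2 Every mechanism is dominated by a tariff

Fix any mechanism and any best response for each type. Let $a_t(v)$ and $p_t(v)$ be the expected allocations and payments of type $v$, and put $A(v)=\sum_t\pi_ta_t(v)$.

**Lemma 1.** The function $A$ is nondecreasing, and for every $v$,
$$\sum_tp_t(v)\le v\sum_ta_t(v),\tag{3}$$
$$\mathrm{Reg}(v)\ge\int_0^vN\big(A(v)-A(w)\big)\,dw.\tag{4}$$

*Proof.* Let $U(v)$ be the utility of type $v$. Type $z$ can imitate type $v$, so $U(z)\ge U(v)+(z-v)A(v)$ for all $z,v$. Thus $U$ is convex with subgradient $A\in[0,1]$. It follows that $A$ is nondecreasing and $U(v)-U(z)=\int_z^vA$.

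Fix $v$ and put
$$P_t=\sum_{s\ge t}\pi_sp_s(v),\qquad B_t=\sum_{s\ge t}\pi_sa_s(v)\le q_t .$$
Type $z\le v$ can imitate $v$ and leave just before round $t$. Therefore
$$U(z)\ge U(v)-(v-z)A(v)-(zB_t-P_t),$$
which rearranges to
$$P_t\le zB_t+\int_z^v\big(A(v)-A(w)\big)\,dw .$$
Taking $z=v$ gives $P_t\le vB_t$.

Alternatively, choose $z\in[0,v]$ so that the nonincreasing function $w\mapsto A(v)-A(w)$ is at least $q_t$ to the left of $z$ and at most $q_t$ to its right. Using $B_t\le q_t$, we get
$$P_t\le\int_0^v\min\{q_t,\,A(v)-A(w)\}\,dw.\tag{5}$$

Let $\lambda_1=1/\pi_1$ and $\lambda_t=1/\pi_t-1/\pi_{t-1}\ge0$ for $t\ge2$. Then
$$\sum_t\lambda_tP_t=\sum_tp_t(v),\qquad \sum_t\lambda_tB_t=\sum_ta_t(v),\qquad \sum_t\lambda_t\min\{q_t,q\}=T-N(q).$$
The last identity holds because both sides vanish at $0$ and have slope $1/\pi_t$ on $[q_{t+1},q_t]$. Summing $P_t\le vB_t$ with weights $\lambda_t$ gives (3). Summing (5) with the same weights gives (4). ∎

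Now let $X=A(W)$ with $W$ uniform on $[0,1]$. Its distribution function satisfies $c(y)\le v$ for $y<A(v)$ and $c(y)\ge v$ for $y\ge A(v)$. So under this tariff, the late schedule with total $A(v)$ is a best response of type $v$. By (2), its regret equals the right side of (4).

Thus, with ties broken for the seller, **every mechanism is dominated type by type by a tariff**. In particular, tariffs also suffice for maximizing expected revenue under any prior.

**Lemma 2.** If $\mathrm{Reg}(v)\le R$ for all $v$, then $X=A(W)$ satisfies $\Phi_X(x)\le R$ for all $x\in[0,1]$.

*Proof.* We have $\Phi_X(x)=\int_{\{w:A(w)\le x\}}N(x-A(w))\,dw$. The domain is an interval starting at $0$, or is empty, in which case $R\ge0$ by (4) suffices. For $v$ in the domain, monotonicity of $N$ and (4) give
$$\int_0^vN(x-A(w))\,dw\le\int_0^vN(A(v)-A(w))\,dw\le R .$$
Take the supremum over such $v$. ∎

## 3. The exact formula

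### Proof of Theorem 1

Let $S_j=Z_1+\dots+Z_j$ and $S_0=0$. The renewal function
$$H(x)=\sum_{j\ge0}\Pr(S_j\le x)$$
is finite because $Z>0$ almost surely. It satisfies $H(0)=1$ and $H(1)=m$. Since $Z$ has a positive density on $(0,1)$, $H$ is continuous and strictly increasing on $[0,1]$. Conditioning on the first step gives
$$H(x)=1+\mathbb E\,H(x-Z)\qquad(x\ge0).\tag{6}$$

**Lower bound.** Suppose a mechanism has regret at most $R$. Take $X$ from Lemma 2, independent of the walk. Applying that lemma at $x=1-S_j$ gives
$$T\Pr(X+S_j\le1<X+S_{j+1})\le R\Pr(S_j\le1).$$
Almost surely, the event on the left occurs for exactly one $j\ge0$. Summing over $j$ gives $T\le Rm$.

**Upper bound.** Use the tariff
$$c^*(x)=H(x)/m\qquad(0\le x\le1).$$
By (2) and (6), the late schedule with total $x$ yields revenue
$$T\,\mathbb E\,c^*(x-Z)=Tc^*(x)-T/m.\tag{7}$$
Define $x(v)$ by $c^*(x(v))=\max\{v,1/m\}$. This total maximizes $vx-C(x)$, so its late schedule is a best response. By (7), its regret is at most $T/m$.

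**Adversarial ties.** We use a small final rebate as a tie-breaker, as in [11]. Fix $0<\varepsilon\le1/m$ and modify the tariff in two ways:

- After his first positive purchase, the buyer must in each round either buy a full unit or leave for good.
- In round $T$ his payment is reduced by $\varepsilon a_T$.

Any play that is not a late schedule now has a positive total and $a_T=0$. It is strictly worse than the late schedule with the same total.

The late schedule with total $x$ has utility $vx-C(x)+\varepsilon\min\{x,\pi_T\}$. This is strictly increasing wherever $c^*(x)<v$. So every best response has $c^*(x)\ge v$, and by (7) its regret is at most $T/m+\varepsilon$.

**Comparison with $D$.** When the walk first exceeds 1, it lies in $(1,2]$. Wald's identity gives $1\le m\,\mathbb EZ\le2$. By (1), $D/2\le T/m\le D$. ∎

### Proof of the Corollary

Without discounting, $Z$ is uniform on $[0,1]$. Then $\Pr(S_j\le1)=1/j!$, so $m=e$. Part 3 follows from $D\asymp\sum_tt^{1-\alpha}/\sum_tt^{-\alpha}$.

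For every sequence, $\pi_t\le1/T_\gamma$ gives $N(q)\ge T_\gamma(1-q)$, so $D\ge T_\gamma/2$. In the geometric case,
$$q_{t+1}=\frac{\gamma^t-\gamma^T}{1-\gamma^T}\le\gamma^t,\tag{8}$$
so $D\le\sum_tq_t\le T_\gamma$. This gives the two bounds in part 2.

For the limit, let $(L_u)_{u\ge0}$ be the compound Poisson process with jump law $Z$ and rate $T/T_\gamma$. Its expected time in $[0,1]$ is
$$\int_0^\infty\Pr(L_u\le1)\,du=\frac{mT_\gamma}{T}=\frac{T_\gamma}{R^*}.$$
Its Laplace exponent is $\psi(\theta)=\theta\int_0^1e^{-\theta q}N(q)\,dq/T_\gamma$. By (8), $N(q)/T_\gamma\to\ln(1/q)$, and $N(q)\le1+\ln(1/q)/(1-\gamma)$. Dominated convergence gives
$$\psi(\theta)\to\int_0^1(1-e^{-\theta q})\,\frac{dq}q .$$

This is the exponent of the Dickman subordinator. Its law at time $u$ is continuous, with density $ux^{u-1}e^{-\gamma_{\rm E}u}/\Gamma(1+u)$ on $(0,1]$ [12, Theorem 1.1]. Hence $\Pr(L_u\le1)\to e^{-\gamma_{\rm E}u}/\Gamma(1+u)$. The bound $\Pr(L_u\le1)\le e^{1-u\psi(1)}$ lets us integrate this limit over $u$. ∎

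## 4. Random values and unknown discounting

The seller need not estimate $F$ from samples, because the buyer can be induced to name a good price. Eliciting distributions from bidders goes back at least to Caillaud and Robert [13], who use competing bidders. Here the single buyer reports on his own future values.

In the upper bounds of this section, prices depend only on the chosen plan and on fresh randomness. So after choosing a plan, the buyer accepts prices below $v_t$ and rejects prices above it.

### 4.1 A scoring rule made of random prices

Let $\sigma(u)$ equal $0$ for $u\le0$, $2u^2$ on $[0,\frac12]$, $1-2(1-u)^2$ on $[\frac12,1]$, and $1$ for $u\ge1$. When $1/\eta$ is an integer, let $G_\eta=\{0,\eta,\dots,1-\eta\}$. For $b\in G_\eta$ put
$$\varphi_{\eta,b}(v)=b\,\sigma\!\left(\frac{v-b}\eta\right),\qquad s_\eta(b)=\mathbb E_{v\sim F}\,\varphi_{\eta,b}(v).$$
The function $\varphi=\varphi_{\eta,b}$ has $\varphi(0)=\varphi'(0)=\varphi'(1)=0$. Therefore
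$$|\varphi''|\le4\eta^{-2},\qquad\int_0^1\varphi''=0,\qquad\int_0^1(v-p)_+\,\varphi''(p)\,dp=\varphi(v).$$

So for $0\le\kappa\le\eta^2/4$, the function $1+\kappa\varphi''$ is a probability density on $[0,1]$. A price drawn from it gives the buyer expected surplus $\mathbb Ev^2/2+\kappa s_\eta(b)$.

Also $b\mathbf 1\{v\ge b+\eta\}\le\varphi(v)\le b\mathbf 1\{v>b\}$, which gives
$$s_\eta(b)\le b\Pr(v>b),\qquad\max_{b\in G_\eta}s_\eta(b)\ge\mathrm{rev}^*-2\eta.\tag{9}$$
For the second inequality, take the largest grid point lying at least $\eta$ below an optimal price. If there is none, then $\mathrm{rev}^*<\eta$ and the inequality is trivial.

### 4.2 Proof of Theorem 2

Point masses give the lower bound, by Theorem 1.

For the upper bound, offer a plan for each $b\in[0,1]$. In round $t$, plan $b$ draws $Y_t$ independently and posts the price
$$c^*\big((x(b)-Y_t)\bmod1\big).$$
The mixture of the $Y_t$ with weights $\pi_t$ is uniform on $[0,1]$. So every plan gives the buyer the same utility, $\int_0^1\mathbb E(v-c^*(y))_+\,dy$.

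Suppose $b\ge1/m$. Whenever $Y_t\le x(b)$ and $v_t\ge b$, a sale occurs almost surely at price $c^*(x(b)-Y_t)$. By (7), the expected revenue is at least
$$\Pr(v\ge b)\,(Tb-T/m)\ge T\,\mathrm{rev}(b)-T/m.\tag{10}$$
If $b<1/m$, the right side is negative, so it is again a lower bound on revenue. With ties broken for the seller, the regret is therefore at most $T/m$.

For adversarial ties, offer only the plans $b\in G_\eta$. In each round, with probability $\eta$, replace the price by one drawn from the density $1+\frac{\eta^2}4\varphi''_{\eta,b}$. The buyer's utility is now a constant plus $\eta^3s_\eta(b)/4$. Every best response maximizes $s_\eta$, so by (9) it has $\mathrm{rev}(b)\ge\mathrm{rev}^*-2\eta$. By (10), the regret is at most $T/m+3\eta T$. Let $\eta\to0$. ∎

### 4.3 Proof of Theorem 3

**(a)** Split time into blocks $j=0,1,\dots$ of length $L=\lceil3\tau\rceil$, the last possibly shorter. Since $\rho^L\le e^{-3}<1/16$, the total discount weight $w_j$ of block $j$ is at most $16^{-j}w_0$.

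Put $\eta_j=2^{-j}$ and $\kappa_j=8^{-j}/4$. A plan names a price $b_j\in G_{\eta_j}$ for each block $j\ge1$, and the seller posts $b_j$ throughout that block. In block 0 she draws prices from
$$1+\sum_{j\ge1}\kappa_j\varphi''_{\eta_j,b_j}.$$
This is a density because $\sum_j4\kappa_j\eta_j^{-2}\le1$.

Up to a constant, the buyer's utility is
$$\sum_{j\ge1}\Big(w_0\kappa_j\,s_{\eta_j}(b_j)+w_j\,\mathbb E(v-b_j)_+\Big).$$
He maximizes each term separately. By (9), every best response satisfies
$$b_j\Pr(v>b_j)\ge s_{\eta_j}(b_j)\ge\mathrm{rev}^*-2\eta_j-\frac{w_j}{w_0\kappa_j}\ge\mathrm{rev}^*-6\cdot2^{-j}.$$
The regret is at most $L+6L\sum_{j\ge1}2^{-j}=7L$.

**(b)** Put $\eta_t=t^{-2}$. A plan names $b_t\in G_{\eta_t}$ for every round $t$. In round $t$, with probability $t^{-2}$, the seller draws the price from $1+\frac{\eta_t^2}4\varphi''_{\eta_t,b_t}$. Otherwise she posts $b_{\lfloor t/2\rfloor}$.

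The utility again separates. With weights $\gamma_t$, the choice $b_t$ contributes $\gamma_tt^{-6}s_{\eta_t}(b_t)/4$ in round $t$. In rounds $2t$ and $2t+1$ together it contributes an amount in $[0,2\rho^t\gamma_t]$. Thus every best response has
$$s_{\eta_t}(b_t)\ge\mathrm{rev}^*-2t^{-2}-8t^6\rho^t .$$
The regret is at most
$$\sum_tt^{-2}+2\sum_t\min\{1,\ 2t^{-2}+8t^6\rho^t\}.$$
This is $O(\tau\log2\tau)$, because $t^6\rho^t\le t^{-2}$ once $t$ exceeds a constant multiple of $\tau\log2\tau$.

**(c)** Take $\tau\ge2$ and $\varepsilon=\tau^{-1/2}$. Let $\pi,U,A,N$ refer to the discount $1-1/\tau$. Since $T\ge\tau^2$, we have $\pi_t\le2/\tau$.

Let $(a_t,p_t)$ be the expected outcome of the buyer with value $\varepsilon$ and discount $1/2$. By (3), $\sum_t(1-a_t)\le R_0/\varepsilon$. Hence
$$\sum_t\pi_ta_t\ge1-2R_0\varepsilon .$$
This buyer can leave at any time, so $\sum_{s\ge t}2^{-s}(\varepsilon a_s-p_s)\ge0$ for all $t$. Since $2^t\pi_t$ is nondecreasing, summation by parts gives $\sum_t\pi_tp_t\le\varepsilon\sum_t\pi_ta_t\le\varepsilon$.

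A buyer with discount $1-1/\tau$ can imitate him. Because payments are nonnegative,
$$vA(v)\ge U(v)\ge v(1-2R_0\varepsilon)-\varepsilon .$$
So $A(v)\ge1-2(R_0+1)\varepsilon$ for all $v\ge\frac12$.

Let $t=\lfloor\tau\ln\tau/8\rfloor$. For large $\tau$, (8) gives $q_{t+1}\ge\tau^{-1/4}-e^{-\tau}\ge2(R_0+1)\varepsilon$. Then (4) gives $\mathrm{Reg}(1)\ge\frac12N(q_{t+1})=t/2$. ∎

## 5. Many buyers: proof of Theorem 4

When the other buyers' types and strategies are fixed, each buyer faces a single-buyer mechanism. So Lemma 1 applies to every buyer with a scalar value. By (3), a buyer of value 0 contributes no positive expected revenue.

**(a)** For the lower bound, give all but one buyer value 0 and apply Theorem 1.

For the upper bound, collect bids once and let $r$ be the second-highest bid. The highest bidder is offered the tariff $\max\{r,c^*\}$ on $[0,1]$, and the others get nothing. The optimal utility from winning is nonnegative, and it is zero when $v\le r$. So bidding truthfully and then buying optimally is dominant.

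If the winner's value is $v<1/m$, the regret is below $T/m$. Otherwise the late schedule with total $x(v)$ is optimal for him. By (7), it yields at least $Tv-T/m$.

**(b), upper bound.** Collect valuations once. Compute the Vickrey–Clarke–Groves allocation $(\omega_i)$ and its payments $r_i\ge0$. The net value $u_i=v_i(\omega_i)-r_i$ is maximized by a truthful report, and it then lies in $[0,1-r_i]$.

In every round, offer each winner $i$ the bundle $\omega_i$ with any probability $a$. Charge $ar_i$ plus the payment under the tariff $c(y)=(2y-1)_+$. This is feasible by downward closure. The buyer's optimal utility, $\max_x(u_ix-C(x))$, is nondecreasing in $u_i$. So it is dominant to report truthfully and follow the late schedule with total $x=(1+u_i)/2$.

For this tariff, $X$ is uniform on $[\frac12,1]$. By (2), buyer $i$'s payments fall short of $Tv_i(\omega_i)$ by
$$r_iN(x)+2\int_0^{u_i/2}N\ \le\ (1-u_i)N(\tfrac12)+2\int_0^{u_i/2}N\ \le\ 2\int_0^{1/2}N\ \le\ 2D .$$
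Sum over the at most $k$ winners.

**(b), lower bound.** Give $k$ buyers independent uniform values and the rest value 0. Fix one of the $k$ and condition on the other values. By (4), the expectation of $Tv_i$ minus his payments is at least
$$\int_0^{1/2}\!\int_0^{1-h}N\big(A(w+h)-A(w)\big)\,dw\,dh .$$
The average of $A(w+h)-A(w)$ over $w\in[0,1-h]$ is at most $h/(1-h)$. By Jensen's inequality, the expression is at least
$$\int_0^{1/2}(1-h)\,N\!\left(\frac h{1-h}\right)dh=\int_0^1\frac{N(q)}{(1+q)^3}\,dq\ \ge\ D\int_0^1\frac{dq}{(1+q)^3}=\frac38D .$$
The last inequality is Chebyshev's integral inequality for two decreasing functions. Sum over the $k$ buyers. ∎

## 6. Posted prices: proof of Theorem 5

### 6.1 Lower bounds

Consider a deterministic posted-price algorithm with regret $R$ when ties favour the seller. There are finitely many accept/reject patterns, so we may choose a revenue-maximizing pure best response that is piecewise constant in $v$. By (3), every type in $[\frac12,1]$ rejects at most $2R$ times.

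**The bound $\Psi\le6R$.** Let $X=A(W)$ with $W$ uniform on $[\frac12,1]$. Lemma 2 gives $\Phi_X\le2R$ on $[0,1]$. Let $X'=X+\pi_T$ if type $W$ rejects in round $T$, and $X'=X$ otherwise. Then $X'$ takes values in $\mathcal X_{\lfloor2R\rfloor}$, and
$$\Phi_{X'}(x)\le\Phi_X(x)+\Phi_X(x-\pi_T)\le4R .$$

**The bound $\Omega(D+\log\log T)$.** Theorem 1 gives $R\ge D/2$. For the other term we combine Lemma 2 with a counting argument in the style of [6]. Put $K=\lceil2R\rceil$.

Suppose the types in $V\subseteq[\frac12,1]$ make the same decisions through round $t$, where $2K\le t\le T$. Their values of $A$ lie in an interval $[x-K\pi_t,x]$ with $x\le1$. Also $K\pi_t\le q_{t-K+1}$. Writing $|V|$ for Lebesgue measure, Lemma 2 gives $|V|(t-K)\le R$. Hence
$$|V|\le K/t.\tag{11}$$

Put $M_j=(8K)^{2^j}$ and suppose $M_K\le T$. We construct sets $V_j$ with $|V_j|\ge4K/M_j$ whose types make their first $j$ rejections in the same rounds, all before round $M_j/2$. Start with $V_0=[\frac12,1]$.

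Given $V_j$ with $j\le K$, consider its types that make no further rejection through round $M_j/2$. By (11), they have measure at most $2K/M_j$. Split the remaining types by the round of their next rejection. There are at most $M_j/2$ classes, so one has measure at least $4K/M_j^2=4K/M_{j+1}$. Call it $V_{j+1}$.

The types in $V_{K+1}$ reject more than $2R$ times, a contradiction. So $T<(8K)^{2^K}$, and $R=\Omega(\log\log T)$.

**Part (d).** Here $R^*\le D\le3/2$. We may assume $R<T/2$; put $k=\lfloor2R\rfloor$. Some subset of $[\frac12,1]$ of measure at least $1/4$ makes the same first decision. Its values of $A$ lie in an interval of length $k\pi_T$, and $N(k\pi_T)=T-k$. Lemma 2 gives $R\ge(T-2R)/4$, that is, $R\ge T/6$.

### 6.2 The upper bound in (a)

Let $X$ take values in $\mathcal X_k$ and have distribution function $c$. For each $x$ in its support, *designate* one pattern with total $x$ that rejects at most $k$ times and accepts in round $T$. Put $\tilde c=\max\{c,1/T\}$ on $[0,1]$ and $\tilde C(x)=\int_0^x\tilde c$.

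While the history agrees with some designated pattern, post
$$\frac{\tilde C(x_{t-1}+\pi_t)-\tilde C(x_{t-1})}{\pi_t},$$
reduced by $1/T$ in round $T$. After any other history, post 1. All prices lie in $[0,1]$.

Types $v\le1/T$ have regret at most 1, so let $v>1/T$. The concave function $g(y)=vy-\tilde C(y)$ is maximized at the least support point with $c\ge v$. Every maximizer $x$ satisfies $c(x)\ge v$.

A designated pattern with total $x$ has utility $g(x)+\pi_T/T$. Any other pattern earns at most $\max g$ up to and including its first deviation, and nothing positive afterwards. So every pure best response is a designated pattern whose total satisfies $c(x)\ge v$.

Along that pattern, $x_{t-1}\ge x-q_t$. Hence the price in round $t$, before the rebate, is at least $\mathbb E\,c(x-Y_t)$. At most $k$ of these terms are lost to rejections. By (2), the revenue is at least $Tv-\Phi_X(x)-k-1/T$. This proves $R^{\rm pp}\le\Psi+1$.

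### 6.3 Polynomial discounting: part (c)

By (a), it suffices to find $X$ with values in $\mathcal X_k$, where $k=O_\alpha(D+\log\log T)$, and with $\Phi_X=O_\alpha(D)$. We use a greedy expansion like the Fibonacci–Sylvester algorithm for Egyptian fractions.

Choose $B=B(\alpha)\ge1$ so that $\pi_{s-1}-\pi_s\le(B/s)\pi_s$ for all $s\ge2$. Put $t_0=\lceil2B\rceil$. We may assume $T>t_0$. Let
$$y_0=\tfrac12\sum_{s=t_0}^{T-1}\pi_s .$$
The omitted rounds have total weight at most $t_0\pi_1=t_0^{1+\alpha}\pi_{t_0}$, so $y_0=\Omega_\alpha(1)$.

Draw $y$ uniformly from $[0,y_0]$ and start with remainder $y$. Scan $s=t_0,\dots,T-1$. Whenever $\pi_s$ is at most the remainder, put $s$ in $I$ and subtract $\pi_s$. Set $X=1-\sum_{s\in I}\pi_s$.

**Size of $I$.** Some round is skipped, since $y<2y_0$. Let $t$ be the first. Then $q_t\ge y_0$, so $(t-1)y_0\le q_tN(q_t)\le D$. Thus $O_\alpha(D)$ rounds are selected before $t$.

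From round $t$ on, the remainder after scanning $s$ is less than $\pi_s$. This is clear if $s$ is skipped. If $s$ is selected, then by induction the new remainder is less than
$$\pi_{s-1}-\pi_s\le(B/s)\pi_s<\pi_s .$$
So consecutive selected rounds $s<s'$ after $t$ satisfy $\pi_{s'}<(B/s)\pi_s$. Equivalently,
$$s'/B>(s/B)^{1+1/\alpha}.$$
Since $s/B\ge2$, only $O_\alpha(\log\log T)$ rounds are selected after $t$.

**Potential.** The final remainder is less than $\pi_{T-1}\le2/T$. So $X\le x<X+Z$ implies $x-Z-2/T<1-y\le x$. By (1), $\Phi_X(x)\le(D+2)/y_0=O_\alpha(D)$.

### 6.4 Geometric discounting: part (b)

The lower bound follows from (a) and $D\ge T_\gamma/2$.

The algorithm combines the phases of [6], the repeated offers of [3, 4] and the delays of [5]. Its phase costs are summable, as in [2]. The key choice is to repeat each test about $\delta\tau$ times, where $\delta$ is the current uncertainty.

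Type 0 has no positive regret, so assume $v>0$. Maintain an interval $(\ell,\ell+\delta]$, initially $(0,1]$. Once $\delta\le1/T$, post $\ell$ forever. Until then, run phases with parameters
$$n=\lceil8/\sqrt\delta\,\rceil,\qquad\eta=\delta/n,\qquad r=\lceil\delta\tau\rceil,\qquad d=\lceil\tau\ln(4/(\delta\eta))\rceil .$$

1. For $i=1,\dots,n$, *test* the price $\ell+i\eta$ by posting it $r$ times. After each test, post $\ell$ for $d$ waiting rounds and ignore the answers.
2. A test passes if at least half of its offers are accepted. End the phase after the waiting rounds of the first failed test $i$. If none fails, set $i=n+1$.
3. Intersect the current interval with $(\ell+(i-2)\eta,\ \ell+(i+1)\eta]$.

**Claim.** If a tested price differs from $v$ by at least $\eta$, every best response answers all offers of that test myopically.

*Proof.* Suppose not, and replace the answers in that test by myopic ones. If the test's outcome is unchanged, or the horizon ends during the test, this is a strict improvement.

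Otherwise at least $r/2$ answers were corrected. Let $t$ be the last round of the test. The correction gains at least $\gamma_tr\eta/2$. Let the buyer keep his answers in the waiting rounds and reject everything afterwards. He then loses at most
$$\sum_{s>t+d}\gamma_s\le\gamma_t\tau\rho^d\le\gamma_t\tau\delta\eta/4<\gamma_tr\eta/2 .$$
This is again a strict improvement, a contradiction. ∎

By the claim, failing test $i$ implies $v<\ell+(i+1)\eta$, and passing test $i-1$ implies $v>\ell+(i-2)\eta$. So the interval always contains $v$. In particular $v>\ell$, and all waiting offers are accepted.

In each phase, rejections occur in at most three tests: two with price strictly within $\eta$ of $v$, and one at a higher price, which ends the phase. Each accepted offer costs at most $\delta$. The regret of a phase is therefore at most
$$3r+\delta n(r+d)=O\big(1+\tau\sqrt\delta\,\log(2/\delta)\big)=O(1+\tau\delta^{1/4}).$$

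The next width is at most $3\eta\le\frac38\delta^{3/2}$. So there are $O(\log\log T)$ phases, and the sum of $\delta^{1/4}$ over them is $O(1)$. The final stretch costs at most 1. The total regret is $O(\tau+\log\log T)$.

For geometric discounting take $\rho=\gamma$. The regret is also at most $T$, and $T_\gamma\ge(1-1/e)\min\{T,\tau\}$. This gives $O(T_\gamma+\log\log T)$. ∎
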